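\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ave}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Sandpile time series: decorrelation at each lag and exact sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous results are derived for the wave and avalanche time series of
sandpiles. In the Manna model, the wave autocorrelation is bounded by a
single-wave statistic. It vanishes at every lag if the dominant waves
return more than logarithmically many grains to the source, a condition
which is left unproved. For the Bak-Tang-Wiesenfeld model in $d=2,3,4$, we
prove without any assumption that the avalanche autocorrelation vanishes
uniformly in the lag, while its sum tends to $-1/2$ and its range is at
least of order $L^{d/2}$. Long time variances are obtained exactly for both
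models.
\end{abstract}
\maketitle

The probability distribution function (PDF) of single events describes a
self-organized critical state~\cite{BTW} only in part. One also needs to
know how an event affects the following ones. For sandpiles this question
arises at two levels: that of avalanches, and that of the waves into which
avalanches decompose~\cite{IKP}. De Menech and Stella~\cite{DS} studied
both numerically. They found long range wave correlations in the
two-dimensional (2D) Bak-Tang-Wiesenfeld model (BTW), and related them to
its apparent multifractality~\cite{Tebaldi}. They found no correlations
between waves of the Manna model (M)~\cite{Manna}, nor between the sizes of
successive avalanches.

Rigorous work has since concentrated on single events. For the BTW, tail
bounds or exponents are known for waves and
avalanches~\cite{BHJ,Hutchcroft,LLS,Yan}. Avalanches were proved finite for
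$d\ge3$~\cite{JR} and, by an analysis of consecutive waves, for
$d=2$~\cite{BR}. Heavy tails and remixing have been studied for a
one-dimensional relative of the M~\cite{JJM}. We know of no proof of either
decorrelation observed in Ref.~\cite{DS}. Moreover, avalanches of the
boundary driven Oslo model are correlated~\cite{DP}, and conservation
makes their sizes anticorrelated~\cite{GM}. Thus decorrelation cannot
simply be assumed to mean independence.

In this Letter we prove three statements. (A) In the M, a wave which sends
many grains back to its source is followed, on average, by much smaller
ones. This bounds the wave autocorrelation by a property of one wave.
(B) In the BTW, avalanche sizes decorrelate at all lags and in all mixed
moments. (C) In both models the correlations obey exact sum rules. For the
BTW these show that the correlations, though vanishing one by one, together
cancel the variance to leading order. None of the three uses a scaling
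ansatz. However, (A) yields decorrelation only under a condition which we
have not been able to verify.

Both models are defined on $\Lambda=\{1,\dots,L\}^d$, with $d\ge2$ and
$L\ge3$. Site $x$ holds $z_x\ge0$ grains, and grains leaving $\Lambda$ are
lost. In the BTW a site with $z_x\ge2d$ topples by giving a grain to each
neighbor. In the (Abelian) M a site with $z_x\ge2$ topples by sending two
grains to independent, uniformly chosen neighbors. Grains are added to
stable configurations at independent uniform sites, unless a fixed source
is specified. A wave consists of one toppling of the site of addition $O$,
followed by the relaxation of $\Lambda\setminus\{O\}$. We denote by $s_k$
the number of topplings in wave $k$, and by $S_i$ that in avalanche $i$.
Both series are taken stationary, with normalized autocorrelations $C(t,L)$
and $C_a(t,L)$, respectively. We write $\ave{X;E}$ for the average of $X$
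times the indicator of $E$, and $\|X\|_q=\ave{|X|^q}^{1/q}$. Positive
constants $c,c',c_0$ depend only on $d$.

The following standard facts will be used. For the M, give each site a list
of independent uniform neighbors, two entries being consumed at each
toppling. For given lists, the outcome of a relaxation is independent of
the toppling order, and the number of topplings increases with the initial
configuration~\cite{DF,Dhar99}. For the BTW, the stationary measure is
uniform on recurrent configurations. These are the stable ones with no
forbidden set, i.e., no nonempty set in which every $z_x$ is less than the
number of neighbors of $x$ in the set. Addition at any site permutes them,
and the additions commute and act transitively~\cite{Dhar90}.

We begin with the waves of the M. Let $R$ be the number of grains that a
wave returns to its source, and let
\begin{equation}
\epsilon_L(n)=\ave{s^2;R<n}/\ave{s^2}
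\end{equation}
be the share of the second moment due to waves with fewer than $n$ returns.

\emph{(A) For the M, with random or fixed source, and for
$n\ge c_0t^2\ln(nL)$,}
\begin{equation}
\ave{s_0(s_1+\dots+s_t);R_0\ge n}\le c\,t\sqrt{\frac{\ln(nL)}{n}}\,
\ave{s^2}.
\label{A1}
\end{equation}
\emph{Consequently, for all $t,n\ge1$,}
\begin{equation}
|C(t,L)|\le c\left[t\sqrt{\frac{\ln(nL)}{n}}+\sqrt{\epsilon_L(n)}\right].
\label{A2}
\end{equation}

The idea is to turn back a few of the returning grains. This hardly changes
the probability of a history, but it makes the wave absorb the activity
which would have followed it. That activity must then be small. The
counting is of the kind used for pivotal sites in percolation~\cite{AKN}.

Condition on $O$ and on the configuration before wave $0$. Let $\Sigma$ be
the total size of $t$ further waves started by toppling $O$, whether or not
it is unstable. If $R_0\ge n\ge2t$, then $O$ holds enough grains for all of
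them, and $\Sigma=s_1+\dots+s_t$. A wave involves at most $L^d+2$ grains,
each making no more jumps than a random walk needs to leave $\Lambda$.
Hence
\begin{equation}
\|s_0\|_4\le cL^{d+2},\qquad \|\Sigma\|_4\le c\,tL^{d+2}.
\label{crude}
\end{equation}
Let $Q$ be the set of sites of $\Lambda$ at sup-distance one from $O$. It
is connected. Fix a neighbor $y\in\Lambda$ of $O$ and a neighbor $w\in Q$
of $y$.

We first compare $\Sigma$ with the number $s'$ of topplings obtained by
adding $j$ grains at $w$ after wave $0$, with $O$ kept frozen. Choose a
walk $w=w_0,\dots,w_p$ in $Q$, with $1\le p\le2\cdot3^d$, which visits all
neighbors of $O$ in $\Lambda$. Put $r_i=4t(4d)^{p-i}$ and $j=r_0$. Suppose
that $r_i$ of the added grains have reached $w_i$. Leave half of them
there, and spend the other half in $r_i/4$ topplings. The number sent to
$w_{i+1}$ is binomial with integer mean $r_{i+1}$, so it is at least
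$r_{i+1}$ with probability at least $1/2$.

Thus, with probability at least $2^{-p}$, at least $t$ legal topplings lead
to a configuration in which no site has fewer grains than after wave $0$,
and each neighbor of $O$ has at least $2t$ more. The unused entries are
still independent and uniform. The $t$ waves counted by $\Sigma$ amount to
placing $2t$ grains in all on those neighbors and relaxing. Monotonicity
therefore gives
\begin{equation}
\ave{\Sigma\,|\,\mathcal H}\le2^p\ave{s'\,|\,\mathcal H},
\label{compare}
\end{equation}
where $\mathcal H$ is the history of wave $0$.

Next, call an entry in the list of $y$ marked if it points to $O$ or to
$w$. Put $N=\lceil n/2d\rceil$, and let $E_y$ be the event that wave $0$
uses at least $N$ marked entries. If $R_0\ge n$, then $E_y$ occurs for some
$y$. Among the first $N$ marked entries, the number $A$ pointing to $O$ is
binomial with parameters $N$ and $1/2$. Set
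\[
\lambda^2=(2d+4)N\ln(nL),\qquad G=\{|A-N/2|\le\lambda\}.
\]
By Hoeffding's inequality, $G^c$ has probability at most
$2(nL)^{-4d-8}$. Since $j\le ct$, for $c_0$ large we have
$j\le\lambda\le N/8$ and $16j\lambda\le N$.

On $E_y$, select $j$ of these $A$ entries and redirect them to $w$. The old
sequence of topplings is still legal, and it now ends with $j$ additional
grains at $w$. The unused entries are unchanged. So the new wave has size
$s_0+s'$, whichever entries were selected, and it still realizes $E_y$.
For each selection the redirection is injective and preserves probability.
A list with $A=a$ arises from at most $\binom{N-a}{j}$ selections, and each
of the original lists allowed $\binom{a+j}{j}$ selections. Averaging over
selections, we obtain
\begin{multline}
\ave{(s_0+s')^2;E_y\cap G}\\
\le\ave{\rho(A)s_0^2;E_y,\ |A+j-N/2|\le\lambda},
\end{multline}
where $\rho(a)=\binom{N-a}{j}/\binom{a+j}{j}$. In the indicated range,
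\[
\rho\le\left(\frac{N/2+2\lambda}{N/2-2\lambda}\right)^{j}
\le e^{16j\lambda/N}\le1+\frac{32j\lambda}{N}.
\]
Subtracting $\ave{s_0^2;E_y\cap G}$ leaves
\begin{equation}
2\ave{s_0s';E_y\cap G}\le\frac{32j\lambda}{N}\ave{s_0^2}+\ave{s_0^2;G^c}.
\label{switch}
\end{equation}
The event $E_y\cap G$ is determined by $\mathcal H$, so
Eq.~(\ref{compare}) lets us replace $s'$ by $2^{-p}\Sigma$. By
Eq.~(\ref{crude}) and H\"older's inequality, both $\ave{s_0^2;G^c}$ and
$\ave{s_0\Sigma;G^c}$ are at most $ct/\sqrt n$. Since $s_0\ge1$, summing
over $y$ and averaging over the initial state proves Eq.~(\ref{A1}).

For Eq.~(\ref{A2}), the Cauchy-Schwarz inequality gives
$\ave{s_0s_t;R_0<n}\le\sqrt{\epsilon_L(n)}\ave{s^2}$. In a complete
avalanche the source receives fewer grains than it emits. So
$\ave{R}\le2$, the event $R\ge n$ has probability at most $2/n$, and
\[
\ave{s}\le\left(\sqrt{2/n}+\sqrt{\epsilon_L(n)}\right)\|s\|_2 .
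\]
Together with Eq.~(\ref{A1}), these bounds give Eq.~(\ref{A2}) whenever its
bracket is below a small constant. Otherwise it follows from $|C|\le1$.

By Eq.~(\ref{A2}), $C(t,L)\to0$ for every $t\ge1$ provided that
\begin{equation}
\epsilon_L(n_L)\to0\quad\text{for some }n_L\text{ with }n_L/\ln L\to\infty.
\label{H}
\end{equation}
If one can take $n_L=L^\zeta$ with $\zeta>0$, decorrelation holds uniformly
for $t\le L^{\zeta'}$, for any $\zeta'<\zeta/2$. The wave dimension
$D_w\simeq2.75$ measured in 2D~\cite{DS} corresponds to about $L^{0.75}$
topplings per site, which makes Eq.~(\ref{H}) plausible but does not prove
it. A BTW wave returns at most $2d$ grains and involves no random choices,
so this mechanism has no counterpart there.

In the BTW, decorrelation occurs between avalanches, and here no condition
is needed.

\emph{(B) For the BTW with $d=2,3,4$, and all $0<p<q$,}
\begin{equation}
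\sup_{t\ge1}\frac{\ave{S_0^{q-p}S_t^{p}}}{\ave{S^q}}\to0,\qquad
\sup_{t\ge1}|C_a(t,L)|\to0
\label{B1}
\end{equation}
\emph{as $L\to\infty$. For fixed $n$ and $q>1$,}
\begin{equation}
\ave{(S_1+\dots+S_n)^q}=[1+o(1)]\,n\ave{S^q}.
\label{B2}
\end{equation}

Finiteness of avalanches does not by itself give this. The moments are
dominated by rare events, which could occur in rare configurations where a
finite fraction of the sites trigger them. We show that such configurations
are exponentially unlikely, using four known results.

(i) Recurrent configurations are in bijection with spanning trees of
$\Lambda$ rooted at the sink. The height $z_x$ is a function of the tree
edge leaving $x$ and of the differences of depth between $x$ and its
neighbors~\cite{MD}.
(ii) For $2\le d\le4$, far from the boundary the uniform tree converges
locally to a spanning tree of $\mathbb Z^d$ with one end~\cite{Pem}.
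(iii) Under the limiting sandpile measure~\cite{AJ}, the avalanche is
finite with probability one~\cite{JR,BR}.
(iv) If a function $Z$ of the edge occupations changes by at most $b$ when
one edge is changed, then for a uniform spanning tree with $k$ edges
$\Pr(Z\ge\ave Z+u)\le\exp(-u^2/8kb^2)$~\cite{PP}.

Let $B_r(x)$ be the cube of radius $r$ around $x$. Call $x$ quiet if
$B_M(x)\subset\Lambda$ and the following two conditions hold. First, the
removal of some tree edge cuts off a subtree which contains $B_{r+1}(x)$
and lies in $B_{M-1}(x)$. All paths from this subtree to the sink use that
edge, so by (i) the edges in $B_M(x)$ determine the heights in $B_r(x)$.
Second, for these heights a grain added at $x$ topples only sites of
$B_{r-1}(x)$. Being quiet thus depends only on the edges in $B_M(x)$. The
avalanche size $S(x,z)$ at a quiet site is bounded by a number $K_r$
independent of $L$.

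Fix $\delta>0$. By (iii), the avalanche stays in $B_{r-1}$ with limiting
probability above $1-\delta/3$ for large $r$. In a tree with one end, any
finite set lies in a finite subtree cut off by one edge. So by (ii) the
first condition also has limiting probability above $1-\delta/3$ for large
$M$. The number $Z$ of sites which are not quiet therefore has
$\ave Z\le2\delta L^d$ for large $L$. One edge affects at most $(2M+1)^d$
sites, and (iv) gives
\begin{equation}
\Pr(Z\ge3\delta L^d)\le e^{-\kappa L^d},\qquad\kappa=\kappa(\delta)>0 .
\label{LD}
\end{equation}

Let an overbar denote the average over $x\in\Lambda$ at fixed $z$. By
H\"older's inequality,
\[
\overline{S^p}\le K_r^p+(Z/L^d)^{1-p/q}\left(\overline{S^q}\right)^{p/q}.
\]
Equation~(\ref{balance}) below shows that $S\le cL^{d+2}$ and
$\ave S\ge c'L^2$. In particular $\|S\|_q\to\infty$ for $q\ge1$. For
$q<1$ the first limit in Eq.~(\ref{B1}) is asserted only when
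$\|S\|_q\to\infty$, and we assume this from now on. Taking the $q/p$ norm
and using Eq.~(\ref{LD}), we find
\[
\big\|\overline{S^p}\big\|_{q/p}\le K_r^p+(3\delta)^{1-p/q}\|S\|_q^p+o(1).
\]
As $\delta$ is arbitrary, the left side is $o(\|S\|_q^p)$. Now
$\overline{S^p}$ is the conditional mean of $S_t^p$ given the past. Hence,
for any $V\ge0$ determined before addition $t$,
\begin{equation}
\ave{V^{q-p}S_t^p}\le o(1)\,\|V\|_q^{q-p}\,\|S\|_q^p ,
\label{past}
\end{equation}
with $o(1)$ independent of $V$ and $t$. The choice $V=S_0$ gives the first
limit in Eq.~(\ref{B1}). The choice $V=1$, $p=1$, $q=2$ gives
\begin{equation}
\ave S^2=o(\ave{S^2}),
\label{mean}
\end{equation}
and with it the second limit. Finally, for $q>1$,
\[
0\le(V+S)^q-V^q-S^q\le q2^{q-1}(V^{q-1}S+VS^{q-1}).
\]
Equation~(\ref{B2}) follows by induction on $n$, applying
Eq.~(\ref{past}) to $V=S_1+\dots+S_{n-1}$.

Thus, at fixed block length, BTW avalanches add like independent rare
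events, even in the amplitudes of the moments. We now show that this fails
for long blocks. Let $T$ be the time at which a random walk, started at a
uniform site, leaves $\Lambda$. Let $m(x)$ be its mean for a start at $x$,
with $m=0$ outside $\Lambda$, and let $\Var m$ be the variance of $m$ over
sites. Let $T_O$ be the time at which a walk from $O$ returns to $O$ or
leaves $\Lambda$. Define the load $Y=\sum_xm(x)z_x$.

\emph{(C) For BTW avalanches,}
\begin{align}
1+2\sum_{t\ge1}C_a(t,L)&=\frac{\Var m}{4d^2\,\Var S},\label{C1}\\
\sum_{t\ge1}t\,C_a(t,L)&=-\frac{\Var Y}{4d^2\,\Var S},\label{C2}
\end{align}
\emph{and $\Var Y\ge cL^{d+4}$. For avalanches of the M, and for its waves
from a fixed source $O$, as $n\to\infty$}
\begin{equation}
\frac1n\Var\sum_{i\le n}S_i\to\frac{\Var T}{4},\quad
\frac1n\Var\sum_{k\le n}s_k\to\frac{\Var T_O}{2}.
\label{C3}
\end{equation}
\emph{For BTW waves from a fixed source, the variance of
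$\sum_{k\le n}s_k$ is bounded in $n$.}

The proof carries the balance behind Dhar's formula for the mean
size~\cite{Dhar90} to second order, in the spirit of Ref.~\cite{GM}. The
average of $m$ over the neighbors of $x$ is $m(x)-1$, so a BTW toppling
lowers $Y$ by exactly $2d$. If $x_i$ is the $i$-th site of addition and
$Y_i$ the load after the avalanche, then
\begin{equation}
2d\,S_i=m(x_i)+Y_{i-1}-Y_i .
\label{balance}
\end{equation}
One has $m\le cL^2$ everywhere, and $m\ge c'L^2$ in the central cube of
side $L/2$. This gives the bounds used above, as well as $\ave S\le cL^2$.

Since additions are permutations, each of $Y_0$ and $Y_n$ is independent of
$(x_1,\dots,x_n)$. The chain is irreducible. It is also aperiodic, because
adding $2d$ grains at a site with exactly one neighbor outside $\Lambda$ is
equivalent to adding one at each of its $2d-1$ other neighbors. At fixed
$L$, covariances therefore decay exponentially, and
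\[
4d^2\Var\sum_{i\le n}S_i=n\Var m+2\Var Y+o(1).
\]
On the other hand,
\[
\frac{\Var\sum_{i\le n}S_i}{\Var S}
=n\Big(1+2\sum_tC_a\Big)-2\sum_tt\,C_a+o(1).
\]
Matching terms gives Eqs.~(\ref{C1}) and (\ref{C2}).

To bound $\Var Y$, call $x$ shielded if the other sites of $B_1(x)$ all
have height $2d-1$. A forbidden set containing a shielded $x$ contains a
neighbor of $x$. Whenever it contains a site of height $2d-1$, it contains
all the neighbors of that site. It therefore contains $B_1(x)$, and it is
forbidden for every stable value of $z_x$. So recurrence does not depend on
the height at a shielded site.

Take $cL^d$ disjoint cubes $B_1(x)$ in the central cube of $\Lambda$.
Raising heights preserves recurrence, so each center is shielded with
probability at least $(2d)^{-3^d}$. Given all other heights, those at the
shielded centers are independent and uniform on $\{0,\dots,2d-1\}$. Each
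contributes at least $cL^4$ to the conditional variance of $Y$, whence
$\Var Y\ge cL^{d+4}$.

In the M, a jump from $x$ to $y$ changes $Y$ by $-1+\xi$, where
$\xi=m(y)-m(x)+1$ has conditional mean zero and a variance $v(x)$. With
$X_i$ the sum of the $\xi$'s in avalanche $i$,
\[
2S_i=m(x_i)+X_i+Y_{i-1}-Y_i .
\]
The load is bounded at fixed $L$, and the centered terms $m(x_i)+X_i$ are
martingale differences. So the long time variance of $2S$ is
$\Var m+\sum_xJ(x)v(x)$, where $J(x)$ is the mean number of jumps from $x$
per avalanche. Stationarity of the mean heights gives
$J(x)=L^{-d}+(2d)^{-1}\sum_{y\sim x}J(y)$, with $J=0$ outside $\Lambda$.
Hence $J$ is the mean number of visits of a single random walk. For that
walk the same decomposition reads $T=m(x)+X$, so the expression above
equals $\Var T$.

For waves, repeat the argument with $O$ made absorbing in the definition of
$m$. Each wave of the M injects two independent walkers from $O$, and the
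long time variance of $2s$ is $2\Var T_O$. A BTW wave injects one grain at
each neighbor and has no noise term, so only the bounded difference of
loads remains. This completes the proof of (C).

Since $\Var m\le cL^4$, Eqs.~(\ref{mean}) and (\ref{C1}) give, for the BTW
with $d=2,3,4$,
\begin{equation}
\sum_{t\ge1}C_a(t,L)\to-\frac12 ,
\label{half}
\end{equation}
although every term tends to zero. Sizes being nonnegative, each covariance
is at least $-\ave S^2\ge-cL^4$. Lags up to $t_0$ thus contribute at most
$cL^4t_0^2$ to $\Var Y$ in Eq.~(\ref{C2}). At least half of that sum must
then come from lags beyond $c'L^{d/2}$.

Equation~(\ref{C2}) also ties memory to the moment spectrum. Suppose that
$\ave{S^q}=L^{\sigma_s(q)+o(1)}$ and
$-\sum_tt\,C_a=L^{\sigma_a+o(1)}$. Then
\begin{equation}
\sigma_a+\sigma_s(2)\ge d+4 .
\end{equation}
In 2D one has $S\le L^3$. Indeed, toppling each site $y$ a number
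$\min(y_1,x_1)$ of times raises no height and removes a grain from $x$, and
the least action principle~\cite{FLP} bounds the true topplings by these.
Hence $\sigma_s(q)\le3q-1$ for $q\ge1$, and $\sigma_a\ge1$. If
$\sigma_a=1$, then $\sigma_s(2)=5$. Convexity for $q>2$, and $S\le L^3$ for
$q<2$, then force $\sigma_s(q)=3q-1$ for all $q\ge1$. A curvature of the
spectrum in that range, as reported in Ref.~\cite{Tebaldi}, therefore
requires $\sigma_a>1$.

For waves of the M from a fixed source, $\Var T_O\le cL^4$. If these waves
were exactly uncorrelated, Eq.~(\ref{C3}) would give $\Var s\le cL^4$. The
2D wave exponents of Ref.~\cite{DS} correspond instead to
$\ave{s^2}\approx L^{4.65}$. Whenever $\Var s/L^4\to\infty$,
Eq.~(\ref{C3}) shows that the wave correlations also obey
Eq.~(\ref{half}), with the sum taken in the Ces\`aro sense. The PDF of a
sufficiently long block of such waves is then not a convolution of
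single-wave PDF's.

In summary, we have identified two causes of decorrelation in sandpile time
series. For Manna waves it is the randomness of the grains returning to the
source. For BTW avalanches it is the scarcity of triggering sites, which
persists in all but exponentially rare configurations. Conservation then
fixes the sum of the remaining correlations. The BTW results and the sum
rules are unconditional. For Manna waves we fall short of a complete proof
of decorrelation: Eq.~(\ref{A2}) is proved, but Eq.~(\ref{H}) remains open.
The equality of wave and avalanche exponents in the M and in the 3D BTW,
and multifractality in the 2D BTW, are not settled here.

\end{document}
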